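\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bC}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Spectral trees of Heun operators]{Spectral trees of Heun operators of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shapiro and Tater conjectured that the zeros of the spectral polynomials of a Heun operator of any order have a limiting distribution which depends only on the leading coefficient and is supported on a tree. We prove this for every order and every leading coefficient with simple roots. The potential of the limit is, up to sign and an additive constant, a distance in a flat metric with conical points. The tree consists of the roots and the points from which there are several shortest paths to infinity. Cycles are excluded by a convexity property of periods. We reduce this property to a family of star-shaped surfaces by the minimum principle and prove it there by an area method.
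\end{abstract}

\maketitle

\section{Introduction and Main Results}

A \emph{Heun operator of order} $k\ge2$ is a differential operator
\begin{equation}\label{eq:op}
\mathfrak d=\sum_{i=1}^kQ_i(z)\frac{d^i}{dz^i},\qquad \deg Q_i\le i+1,
\end{equation}
with complex polynomial coefficients, where $Q=Q_k$ is monic of degree $k+1$. For large $n$ there are exactly $n+1$ linear polynomials $V$, counted with multiplicity, such that $\mathfrak dS+VS=0$ has a polynomial solution of degree $n$, see \cite{Sh1}. They are called Van Vleck polynomials. Their zeros $t_{n,j}$ define the \emph{spectral polynomial} and its root-counting measure,
$$Sp_n(t)=\prod_{j=1}^{n+1}(t-t_{n,j}),\qquad \mu_n=\frac1{n+1}\sum_{j=1}^{n+1}\delta_{t_{n,j}}.$$
For the Lam\'e operator the $t_{n,j}$ are rescaled band edges of a finite gap potential.

When $k=2$ and $Q$ has real roots, Borcea and Shapiro \cite{BS} computed the limit of $\mu_n$ and asked what happens for complex roots. For $k=2$ the zeros then accumulate on three arcs, identified in \cite{STT} and \cite{MR}. Shapiro and Tater \cite{ST} conjectured that for every $k$ the limit exists, depends only on $Q$, and is supported on a tree which lies in the convex hull of the roots of $Q$ and has these roots as its leaves. Recently Shapiro \cite{Sh2} proved that the holomorphic moments of $\mu_n$ converge, deduced convergence for collinear roots, and restated the conjecture for $Q$ with simple roots. Moments do not determine a measure in the plane, so the difficulty is to locate the zeros and to show that they do not surround any domain.

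Assume from now on that $Q$ has simple roots $a_1,\dots,a_N$, and put
$$N=k+1,\qquad \al=\frac1k,\qquad \theta=1+\al,\qquad \om_t=\Big(\frac{z-t}{Q(z)}\Big)^{\al}dz.$$
The metric $|\om_t|$ on $\bC$ is flat, with cone angle $2\pi(1-\al)$ at each root and $2\pi\theta$ at $t$. (If $t$ is a root, it is a regular point.) A neighborhood of $\infty$ is a half-cylinder of circumference $2\pi$ with coordinate $\zeta=\log z+o(1)$, where $d\zeta=\om_t$. For large $R$ the number
$$U(t)=R-\operatorname{dist}_{|\om_t|}\big(t,\{\Re\zeta=R\}\big)$$
does not depend on $R$. A \emph{ray} from $t$ is a path to $\infty$ which realizes this distance for all large $R$. The rays divide the plane into \emph{sectors}. The \emph{width} $|D|$ of a sector $D$ is the fraction of the half-cylinder that it occupies. Let $\Ga_Q$ consist of the roots of $Q$ and all points $t$ with at least two rays.

\begin{theorem}\label{th:main}
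Let $k\ge2$ and let $Q$ have simple roots.
\begin{itemize}
\item[(i)] $\Ga_Q$ is a finite tree contained in the convex hull of the roots. Its valency at each of its points is the number of rays from that point. In particular, every leaf is a root.
\item[(ii)] For every operator \eqref{eq:op} with leading coefficient $Q$, the measures $\mu_n$ converge weakly to $\mu_Q=\frac1{2\pi}\nabla^2U$, and $\operatorname{supp}\mu_Q=\Ga_Q$. Any neighborhood of $\Ga_Q$ contains all zeros of $Sp_n$ for large $n$.
\item[(iii)] For $t\in\Ga_Q$, the masses of the components of $\Ga_Q\setminus\{t\}$ are the widths of the sectors at $t$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
For an open dense set of polynomials $Q$, the leaves of $\Ga_Q$ are exactly the roots of $Q$.
\end{corollary}

Some such restriction is necessary, since $\Ga_Q$ is a segment when the roots are collinear. With this correction, the conjecture as stated in \cite{Sh2} holds in all orders. The main step is the following result. For a ray $\ga$ let $\om_t$ denote the branch which is positive along $\ga$, and set
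$$v_\ga=\overline{\int_\ga\frac{\om_t}{z-t}}.$$

\begin{theorem}\label{th:convex}
Suppose that $t$ is not a root. Then the points $v_\ga$ of different rays are distinct. If $\ga_1,\ga_2,\ga_3$ are rays in counterclockwise order, then $v_{\ga_1},v_{\ga_2},v_{\ga_3}$ form a nondegenerate positively oriented triangle.
\end{theorem}

We use four known results.
\begin{itemize}
\item[(K1)] The zeros of $Sp_n$ eventually lie in any neighborhood of the convex hull of the roots \cite{Sh1}.
\item[(K2)] Normalize $Q(0)=0$. Near $\infty$ the Cauchy transforms of $\mu_n$ converge to $\int_0^1\partial_t\log z(t,\tau)\,d\tau$, where $z(t,\tau)$ is the large solution of $z-\tau^kz^{-k}Q(z)=t$ \cite{Sh2}.
\item[(K3)] If $t$ is a limit of zeros of $Sp_n$ along a subsequence, then there is a compactly supported probability measure whose Cauchy transform $C$ satisfies $C^k=(z-t)/Q$ almost everywhere \cite{HS}.
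\item[(K4)] A subharmonic function on a convex domain whose gradient lies almost everywhere in a finite set is a maximum of affine functions with these gradients \cite{BR}.
\end{itemize}

\begin{remark}
The flat coordinate $\int\om_t$ was used in \cite{BR,HS} to study the zeros of the solutions $S$. Inequality \eqref{eq:hodge} below comes from Thurston's area form for polyhedra \cite{Th}. It suffices for $k=2$. For $k\ge3$ we adapt the classical area theorem for the square root of a univalent function and the coordinates of Ahlfors' distortion theorem, see \cite{Ah}. The argument ends with a list of numerical inequalities between elementary constants, which can be checked on a calculator.
\end{remark}

\section{Proofs}

\subsection*{Rays}
Let $t$ not be a root. A ray avoids the roots, where the angle is less than $2\pi$, and two rays meet only at $t$. Along a ray $\om_t^k>0$. This leaves $N$ possible initial directions, spaced by the angle $2\pi\al$. By the Gauss--Bonnet formula a sector of angle $2\pi j\al$ contains exactly $j$ roots. Put
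$$P_\ga=\lim_{z\to\infty}\Big(\log z-\int_t^z\om_t\Big)\pmod{2\pi i},$$
integrating along $\ga$. Then $\Re P_\ga=U(t)$. If the sector $D$ extends counterclockwise from $\ga$ to $\ga'$, then $P_{\ga'}-P_\ga=2\pi i|D|$. Under continuous deformation of the path, $P_\ga$ is holomorphic in $t$ and the roots, and $\partial_tP_\ga=\al\bar v_\ga$.

Perturb $t$ and the roots slightly. The geodesic which leaves $t$ in the admissible direction close to that of $\ga$ still enters the half-cylinder with $\om_t>0$. So it reaches $\{\Re\zeta=R\}$ after length $R-\Re P_\ga$. Also, limits of rays are rays. Hence locally
\begin{equation}\label{eq:max}
U=\max_\ga\Re P_\ga,
\end{equation}
where $\ga$ runs over the unperturbed rays, and the new rays are the deformations which attain the maximum.

\begin{lemma}\label{lm:local}
Assume Theorem~\ref{th:convex}. Near a point $t_0\in\Ga_Q$ the set $\Ga_Q$ consists of arcs issuing from $t_0$, one for each sector $D$ at $t_0$. Along this arc there are two sectors. The width of one of them starts at $|D|$ and strictly decreases.
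\end{lemma}

\begin{proof}
Let $\ga_1,\dots,\ga_n$ be the rays from $t_0$ in counterclockwise order. If $t_0$ is not a root, the gradients $\al v_{\ga_i}$ of the functions in \eqref{eq:max} are the consecutive vertices of a strictly convex polygon, or of a segment if $n=2$. So one arc leaves $t_0$ along the outer normal $-ie$ of each side $e=v_{\ga_i}-v_{\ga_{i-1}}$. The derivative of $P_{\ga_i}-P_{\ga_{i-1}}$ in this direction is $-i\al|e|^2$, so the width decreases.

Now let $t_0=a$ be a root and $r=|t-a|\to0$. We have $\om_t=\big(\frac{z-t}{z-a}\big)^\al\om_a$, and $\om_a=\lambda_i(1+O(z-a))dz$ along $\ga_i$. The numbers $\bar\lambda_i$ have equal moduli and point along the $\ga_i$, so they too form a convex polygon in the right order. Every ray $\ga$ from $t$ is close to some $\ga_i$, and we call $i$ its type. For a large constant $C$, it has length $O(r)$ in $|z-a|\le Cr$ and nearly constant direction in $Cr\le|z-a|\le1/C$. Deforming it to $\ga_i$ outside the small disk and expanding, we get
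$$P_\ga(t)=P_{\ga_i}(a)+\al\lambda_i(t-a)\log\tfrac1r+O(r),\qquad v_\ga=\bar\lambda_i\log\tfrac1r+O(1).$$
The same expansion for the lengths of the paths $[t,a]\cup\ga_i$ gives
$$U(t)\ge U(a)+\al\log\tfrac1r\cdot\max_i\Re\big(\lambda_i(t-a)\big)-O(r).$$
Thus $U$ is continuous, and type $i$ occurs only if the direction of $t-a$ is within $o(1)$ of the normal cone of the polygon at $\bar\lambda_i$.

Two rays of the same type enclose the single root $a$. The difference of their periods is the integral of $\om_t$ around $t$ and $a$. This is a holomorphic function $-2\pi i\al\lambda_i(t-a)(1+O(r))$, and it must be positive imaginary. So $t$ lies on one arc, which leaves $a$ in the direction $-\bar\lambda_i$.

If $n=1$, then near $a$ the set $\Ga_Q$ is contained in this arc. It accumulates at $a$, since otherwise $U$ would be harmonic near $a$ with unbounded gradient. It has no endpoints away from the roots, so it fills the arc. The width of the larger sector decreases from $1$.

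If $n\ge2$, the direction $-\bar\lambda_i$ is excluded. Only consecutive types can then compete, and only near the outer normal of the corresponding side. As $t$ runs counterclockwise around a small circle, the derivative of $U$ can only jump upwards. So the type changes there exactly once, from $i-1$ to $i$, and $\Ga_Q$ crosses the circle transversally. The width decreases as in the first case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We assume Theorem~\ref{th:convex} for now. For large $|t|$, reaching a fixed disk containing the roots costs length of order $|t|^\al$, so the rays avoid this disk. All simple paths from $t$ to $\infty$ outside it have the same period, so there is only one ray $\ga$. The substitution $\tau=z((z-t)/Q)^\al$ turns the integral in (K2) into
$$-\int_t^\infty\frac{\partial\tau}{\partial t}\frac{dz}z=\al\bar v_\ga=2\partial_tU.$$
By \eqref{eq:max} and continuity, $U$ is subharmonic. Hence $\mu_Q$ is a probability measure without atoms, and its holomorphic moments are the limits of those of $\mu_n$. On an arc of $\Ga_Q$ it is the variation of the width of either sector. So its support is $\Ga_Q$, which is a finite graph by Lemma~\ref{lm:local} and compactness.

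When we move along an edge, the width of one of the two sectors strictly decreases. Call it the forward width. If we enter a vertex along the arc of the sector $D$, the forward width tends to $1-|D|$. We leave along the arc of another sector $D'$ with forward width $|D'|\le1-|D|$. So the forward width strictly decreases along every path without backtracking, and $\Ga_Q$ has no cycles. At a leaf the forward width tends to $0$. By induction from the leaves, it equals the mass lying ahead. Hence each component of $\Ga_Q$ has mass $1$. So $\Ga_Q$ is a tree and (iii) holds.

Next let $t$ be a limit of zeros which is not a root. Let $w$ be the logarithmic potential of the measure in (K3). Then $w=\Re\zeta$ near $\infty$. By (K4), on every convex flat chart $w$ is a maximum of finitely many affine functions with unit gradients. In particular $w$ is $1$-Lipschitz. In polar coordinates $(r,y)$ near a cone point, $w$ equals a constant plus $rW(y)$, where $W$ is locally a maximum of translates of $\cos y$. From a maximum, where $W=1$, the function $W$ descends over an angle at most $\pi$ and then returns to $1$ over the same angle. Consequently $W>-1$ at a root, and $W$ has at least two maxima at $t$.

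Along the geodesic leaving $t$ in the direction of a maximum, $w$ is convex with initial slope $1$. So its slope stays equal to $1$. This geodesic can neither return to $t$ nor reach a root, and it is a ray because $w$ is $1$-Lipschitz. Thus $t\in\Ga_Q$.

With (K1), this shows that the zeros approach $\Ga_Q$. Every weak limit of $\mu_n$ is therefore supported on $\Ga_Q$ and has the same moments as $\mu_Q$. Polynomials are dense in $C(\Ga_Q)$ by Mergelyan's theorem, so the limit is $\mu_Q$, as in \cite{Sh2}. Finally, (K1) places $\Ga_Q$ in the convex hull.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Uniqueness of the ray from a root $a$ is an open condition, since the admissible directions are discrete and limits of rays are rays. The metric $|\om_a|$ depends only on the other roots. Moving $a$ slightly along one of its rays makes that ray unique, so the condition is also dense.
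\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:convex}]
Let $t=0$. Cut the sphere along $N$ disjoint arcs from $0$ to the roots, avoiding the rays. The function $\overline{\int_z^\infty\om_0/z}$ is single-valued on the resulting disk. Its values at the $N$ copies of $0$ form a closed polygon with sides $e_1,\dots,e_N$, and the $v_\ga$ are among its vertices. The images of the two banks of a cut differ by a rotation through $2\pi\al$ about the image of the root. By Stokes' formula, the area of the metric $|\om_0/z|$ is the signed area of the polygon minus $\frac14\cot\pi\al\sum|e_j|^2$. For $x,y>0$ with $x+y<\pi$,
$$|e|^2\cot x+|e'|^2\cot y-2\Im(\bar ee')-|e+e'|^2\cot(x+y)
=\frac{|e'\sin x-e^{i(x+y)}e\sin y|^2}{\sin x\sin y\sin(x+y)}\ge0.$$
Merge the sides into three consecutive groups of sizes $j_1,j_2,j_3$ with sums $f_1,f_2,f_3$. Since the area is positive,
\begin{equation}\label{eq:hodge}
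2\Im(\bar f_1f_2)>\sum_{i=1}^3|f_i|^2\cot(\pi j_i\al).
\end{equation}
Any two of these cotangents have a nonnegative sum. Hence no $f_i$ vanishes, which proves the first assertion. For $k=2$ the cotangents vanish and we are done.

Let $k\ge3$, and take the groups defined by the three rays, numbered cyclically so that $j_3$ is largest. Then \eqref{eq:hodge} also excludes $f_2/f_1<0$. So $\vartheta=\arg(f_2/f_1)\in(-\pi,\pi)$ is defined, and it is locally a pluriharmonic function of $a=(a_1,\dots,a_N)$. We must show that $\vartheta>0$. Call a configuration with $N$ rays a \emph{star}. For stars, $\vartheta>0$ by Proposition~\ref{pr:star} below.

Let $\mathcal X$ be the space of configurations of distinct nonzero $a_j$, together with three rays having the given values of $P_{\ga_i}$ and $j_i$. We have $U\ge\log\max|a_j|-C_k$. Indeed, by scaling assume $\max|a_j|=1$, and use a half-line making an angle at least $\pi/N$ with every $a_j$. So $a$ is bounded on $\mathcal X$. The strictly plurisubharmonic function
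$$H=|a|^2+\sum_j\log|a_j|+\sum_{i<j}\log|a_i-a_j|$$
is therefore bounded above on $\mathcal X$ and has compact superlevel sets.

Suppose a point of $\mathcal X$ has $n<N$ rays. Fixing the $n$ periods $P_\ga$ defines a germ of an analytic set of positive dimension, and by \eqref{eq:max} this germ lies in $\mathcal X$. So for $\epsilon>0$ the minimum of $\vartheta-\epsilon H$ on $\mathcal X$ is attained at a star. Letting $\epsilon\to0$ gives $\vartheta\ge0$ on $\mathcal X$. If $\vartheta$ vanishes somewhere, maximize $H$ on its zero set. The maximum point is not a star, and $\vartheta\equiv0$ on its germ by the minimum principle. Then $H$ has a local maximum on the germ, which is impossible.
\end{proof}

\subsection*{Stars}
It remains to prove the following.

\begin{proposition}\label{pr:star}
For a star with $k\ge3$, the points $v_\ga$ are the consecutive vertices of a strictly convex, positively oriented polygon.
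\end{proposition}

The $j$-th sector of a star has angle $2\pi\al$ and contains one root. Join $0$ to this root by a shortest path in the sector, the \emph{leg}, of length $\ell_j$. The leg, followed by the geodesic from the root parallel to the sides, cuts the sector into two flat half-strips. We call the latter geodesic the \emph{seam}. The leg has equal projections on the two sides, since both are rays. So it bisects the angle.

Let $r$ be the distance from $0$. In the $j$-th sector a level curve of $r$ consists of two circular arcs of angle $\chi_j$. For $r\le\ell_j$ we have $\chi_j=\pi\al$, and we put $t_j=0$. For $r>\ell_j$ we have $r\sin\chi_j=\ell_j\sin\pi\al$. We then put $t_j=\tan\chi_j$ and say that the leg has \emph{ended}. Set
$$\La=\frac1\pi\sum\chi_j,\quad \eps=\frac1\pi\sum t_j,\quad u=1-\La,\quad m=u+\eps,\quad T=\frac{\tan\pi\al}{\pi\al},\quad \Delta=\frac{2\pi}N.$$
If $M$ is $\al$ times the number of ended legs and $\delta=\theta-\La$, then
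\begin{equation}\label{eq:M}
0\le M-\delta\le\eps\le T(M-\delta),\qquad m\ge M-\al.
\end{equation}

Introduce a coordinate $X$ by $dX=dr/(r\La)$. Primes will denote $d/dX$, so that $\chi_j'=-\La t_j$ and $\La'=-\La\eps$. On each level curve let $\ph\in\mathbb R/2\pi\mathbb Z$ be proportional to arclength. Choose its origin so that $\sigma=d\ph/dX$, taken along radial lines, has mean zero. As a function of $\ph$, $\sigma$ has slope $\eps$ and jumps by $-2t_j$ at the $j$-th seam. Thus
\begin{equation}\label{eq:sigma}
\sigma=\frac1\pi\sum t_j(y_j-\pi),\qquad Z:=\frac1{8\pi}\sum t_j\Big((y_j-\pi)^2-\frac{\pi^2}3\Big),\qquad Z_\ph=\frac\sigma4,
\end{equation}
where $y_j\in(0,2\pi)$ is the angle $\ph$ measured from that seam. The metric is conformal to $dX^2+(d\ph-\sigma dX)^2$, so holomorphic functions satisfy $f_X+(i+\sigma)f_\ph=0$.

Let $X_j$ be the time at which leg $j$ ends, and $X_0=\min X_j$. For $X<X_0$ we have $\sigma=0$. Normalize so that leg $j$ starts at $\ph=j\Delta$ and $z\sim e^{X+i\ph}$ as $X\to-\infty$. Write
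$$G=(e^{X+i\ph}/z)^{1/2}=F(X)+R(X,\ph),\qquad R=\sum_{n\ne0}G_n(X)e^{in\ph}.$$
Let $\ph_j(X)$ be the position of leg $j$, and let $B=r\La e^{-X}$, so that $B'=-mB$. Deform the two sides of a sector onto its leg and seam. This shows that the corresponding side of the polygon is $2i\sin(\pi\al)e^{ij\Delta}\bar L_j$, where
$$L_j=e^{ij\Delta}\int_0^{\ell_j}\frac{dr}z=\int_{-\infty}^{X_j}Be^{-i(\ph_j-j\Delta)}G(X,\ph_j)^2\,dX.$$

On functions of mean zero use the scalar product $(R,S)=\sum2n(2n-1)R_n\bar S_n$, and put
$$E=(R,R),\qquad J=\sum_{n\ne0}(2n-1)|G_n|^2,\qquad A=|F|^2-J.$$
Then $|J|\le E/2$. Also $|R|^2\le E$ pointwise, because $\sum_{n\ne0}\frac1{2n(2n-1)}=1$. Writing $\|\sigma\|$ for the root mean square, we have $(Z,Z)=\|\sigma\|^2/4$. By Stokes' formula $\frac\pi2e^{-X}A$ is the area, in the metric $|d(z^{-1/2})|$, of the region beyond the level curve. Differentiate this area, and take the mean of the equation $G_X+(i+\sigma)G_\ph=i\sigma G/2$. We obtain
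\begin{equation}\label{eq:evol}
A\ge0,\qquad A'=-E,\qquad F'=-(R,Z),\qquad J'=E-2\Re\big(\bar F(R,Z)\big).
\end{equation}
For $X\le X_0$ the function $G$ is holomorphic in $e^{X+i\ph}$ and $F=1$. In particular $A(-\infty)=1$.

Define
$$\rho=\frac\pi3\Big(\frac{4N}{27}+\frac2N\Big)\tan\pi\al,\qquad D_l(\La)=\pi\log\frac\theta\La-l\pi\al\Big(\frac1\La-\frac1\theta\Big)\quad(l=1,2).$$
For $k=3$ we modify these: we take $\rho=1.85$ and replace the coefficient $\pi$ of the logarithm by $3.31$.

\begin{lemma}\label{lm:est}
\begin{itemize}
\item[(a)] $\|\sigma\|^2\le\min\{\frac{\pi^2}3\eps^2,\ \rho\eps,\ \frac13(1+\frac{N^2}{16})\tan^2\pi\al\}$.
\item[(b)] If $y>0$ and $\|\sigma\|^2\le2y(1+y)$ from time $X$ on, then $J\le yA$ at $X$. In particular $J\le q|F|^2$ always, with $q=0.382$, $0.245$, $0.11$ for $k=3$, $k\ge4$, $k\ge16$ respectively.
\item[(c)] Let $\ph(X)$ be the position of a leg which has not ended $(l=1)$, or of the ray between two adjacent such legs $(l=2)$. Suppose $\La\ge0.4$, and $\La\ge0.46$ if $k=3$. Then $\Re F>0$ and
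$$|\ph(X)-\ph(X_0)|+2|\arg F|\le D_l(\La)+J_+/|F|^2.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first bound is the triangle inequality in \eqref{eq:sigma}. For the others, spread each jump uniformly over the arc of its sector, which has half-length $\beta_j=\chi_j/\La\le\pi\al/\La$. This gives a continuous function $\sigma_0$ of mean zero with slopes in $[\eps-T\La,\eps]$. Put $d=\eps/(T\La)$. The increasing rearrangement of $\sigma_0$ has slope at most $\eps(1-d)$, so $\|\sigma_0\|^2\le\frac{\pi^2}3\eps^2(1-d)^2$. On the $j$-th arc,
$$\int(\sigma^2-\sigma_0^2)\,d\ph=\tfrac23t_j\beta_j(2t_j-\eps\beta_j)\le\tfrac23t_j^2\beta_j(2-d).$$
With $x=\pi\eps/\tan\pi\al\le Nd$, summation gives
$$\|\sigma\|^2\le\tfrac13\tan^2\pi\al\,\big[1+(x^2-1)(1-d)^2\big].$$
For $x\ge1$ we may replace $d$ by $x/N$. The bracket is then at most $1+N^2/16$ and at most $(4N/27+2/N)x$. For $N=4$ it is at most $1.015x$. For $x\le1$ the first bound suffices.

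(b) Suppose $yA-J<0$. Then $|F|^2<(1+y)E/(2y)$, and
$$(yA-J)'\le\sqrt E\big(\|\sigma\||F|-(1+y)\sqrt E\big)\le0.$$
So $E\ge2J$ stays bounded away from zero, contradicting $\int E\le1$. The values of $q=y/(1+y)$ follow from the third bound in (a).

(c) Let $\eta=\frac14\int^X\|\sigma\|^2$. Then $\eta\le\frac\rho4\log(\theta/\La)\le\frac12$. By \eqref{eq:evol} and Cauchy--Schwarz, $|F-1|^2\le\eta(1-A)$, that is,
$$2\Re F\ge1-\eta+(1+\eta)|F|^2-\eta J>0.$$
The inequality of means gives $\sin^2\arg F\le\eta^2+\eta(1-\eta)J/|F|^2$. Since $\arcsin\sqrt x$ is concave on $[0,\frac12]$,
$$2|\arg F|\le2\arcsin\eta+J_+/|F|^2\le\tfrac{2\pi}3\eta+J_+/|F|^2.$$
Number the sectors starting from $\ph(X)$ in either direction. The $j$-th seam is at angular distance at least $l\pi\al/\La+(t_j+2\sum_{i<j}t_i)/(T\La)$. So \eqref{eq:sigma} gives
$$|\ph'|\le\pi\eps(1-l\al/\La)-\pi\eps^2/(T\theta).$$
By (a) the last term integrates to at least $12\eta/(\pi T\theta)$. For $k\ge4$ this exceeds $2\pi\eta/3$. For $k=3$ the deficit is $(2\pi/3-\sqrt3)\eta\le0.168\log(\theta/\La)$.
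\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:star}]
We prove three statements.
\begin{itemize}
\item[(I)] $|\arg L_j|<0.7\Delta$ for every $j$.
\item[(II)] If $X_j=X_0$, then $|\arg L_j|<0.3\Delta$.
\item[(III)] Let $X_0<X_1\le X_2$, and let $x_1,x_2\in[0.3\Delta,0.7\Delta]$ have sum $\Delta$. Then $\Im(e^{ix_1}L_1-e^{-ix_2}L_2)>0$.
\end{itemize}
These imply that the exterior angle $\vartheta=\Delta+\arg L_1-\arg L_2$ is positive. Indeed, by reflection assume $X_1\le X_2$. If $\vartheta\le0$, then (I) and (II) give $X_1>X_0$, and $x_1=-\arg L_1$ contradicts (III). Moreover $\vartheta<2.4\Delta$, and \eqref{eq:hodge} with $j_1=j_2=1$ says that $\cos(\vartheta-\pi\al)>0$. So $\vartheta<\pi$. The same holds for every pair of adjacent sides, and the exterior angles sum to $2\pi$. This gives the proposition.

By reflection, (I) amounts to $\Im(e^{ix_1}L_1)>0$ for $x_1=0.7\Delta$. So in both (I) and (III) we must show that an integral $\int BI\,dX$, ending at $X_*=X_1$ or $X_*=X_2$, is positive. Let $l\in\{1,2\}$ be the number of legs contributing at time $X$, and let $\hat R=e^{-i\arg F}R$. The contributions to $I$ are
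$$\Im\big(e^{i\xi_1}(|F|+\hat R(\ph_1))^2\big)\quad\text{and}\quad-\Im\big(e^{-i\xi_2}(|F|+\hat R(\ph_2))^2\big),$$
where $\xi_1=x_1-(\ph_1-\Delta)+2\arg F$ and $\xi_2=x_2+(\ph_2-2\Delta)-2\arg F$. Hence
\begin{equation}\label{eq:I}
I\ge|F|^2\sum\sin\xi_j+2|F|\Im\lambda(\hat R)-lE,
\end{equation}
where $\lambda$ is a linear functional with $\Im\lambda(Z)=\sum Z(\ph_j)\sin\xi_j$. Its squared norm is at most $\kappa$, where $\kappa=1$ for $l=1$ and $\kappa=1.36$ for $l=2$. Indeed, for $l=2$ we have $y:=\xi_1+\xi_2=\ph_2-\ph_1=2\pi\al/\La\le\pi$, and
$$\sum_{n\ne0}\frac{|1-e^{i(n-1)y}|^2}{2n(2n-1)}=2-2\cos y-\pi\sin\frac y2+(\pi-y)\sin y\le1.36.$$

\emph{Before $X_0$.} Put $s_0=\sin0.7\Delta$ in (I) and $s_0=\sin0.7\Delta+\sin0.3\Delta$ in (III). For $X\le X_0$, $B$ is proportional to $e^{\al X}$ and $G_n$ to $e^{nX}$, with $G_n=0$ for $n<0$. Integration and Cauchy--Schwarz give, with $J=J(X_0)$,
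\begin{equation}\label{eq:pre}
\frac1{B(X_0)}\int_{-\infty}^{X_0}BI\,dX\ge ks_0-2\sqrt{\beta J}-0.7\,lJ.
\end{equation}
Here $\beta=\theta^{-2}+0.128$ in (I) and $\beta=0.512$ in (III). We used $\sum_{n\ge2}\frac1{n^2(2n-1)}<0.128$, $\sum_{n\ge1}\frac1{2n(2n-1)}<0.7$, and the cancellation of the term $n=1$ in (III).

In the same way, if $X_j=X_0$, then $|L_j/B(X_0)-k|\le2\sqrt{\beta q}+0.7q$ with the first value of $\beta$. This is less than $1.3$, while $k\sin0.3\Delta>1.36$. So (II) holds.

\emph{After $X_0$.} We compare $BI$ with the derivative of
$$Y=B(hA-gJ/\La).$$
For $k\le15$ take $g=2k/3$, with $h=ks_0-0.22$ in (I) and $h=ks_0-0.14$ in (III). For $k\ge16$ let $\nu_0=\min(M/2,1/10)$ on $(X_0,X_*)$, let $\nu_0(X_*)=1/10$, and put
$$\nu(X)=\sup_{X\le\tilde X\le X_*}\nu_0(\tilde X)e^{(X-\tilde X)/2},\qquad g=1/\nu.$$
Take $h=ks_0-8\nu/3$ in (I) and $h=ks_0-3.63\nu$ in (III). The function $\nu$ is continuous. Apart from finitely many points, either $\nu'=\nu/2$, or $\nu'=0$ and $\nu=\nu_0$.

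In all cases $ks_0-h>\beta/(h+g/\theta-0.7l)$ at $X_0$. So by \eqref{eq:pre} the integral up to $X_0$ exceeds $Y(X_0)$. At $X_*$ we have $\La\ge\al$ and $\rho T\le\frac{2h}g(1+\frac{h\al}g)$. Since $\|\sigma\|^2\le\rho T\La$, Lemma~\ref{lm:est}(b) with $y=h\La/g$ gives $Y(X_*)\ge0$. It therefore suffices to show that $BI\ge Y'$ on $(X_0,X_*)$. There are three cases:
\begin{itemize}
\item[A.] Statement (I). Here $l=1$ and $m\ge0$, and we put $x=0.7\Delta$.
\item[B.] Statement (III) after $X_1$. Here $l=1$ and $m\ge\al$, and we put $x=0.3\Delta$.
\item[C.] Statement (III) before $X_1$. Here $l=2$ and $m\ge0$.
\end{itemize}
In each case $\La\ge l\al$ and $\eps\le T(\La-l\al)$. Where Lemma~\ref{lm:est}(c) applies, put
$$\underline s=\begin{cases}\sin\max(x-D_1,-\pi/2),&l=1,\\ 2\sin(\pi\al/\La)\cos\min(\Delta/5+D_2,\pi),&l=2.\end{cases}$$
Elsewhere put $\underline s=-l$. Let $s=\max(\underline s,\sum\sin\xi_j)$. By that lemma, $|F|^2\sum\sin\xi_j\ge s|F|^2-lE/2$.

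Next we bound $-2\Im\lambda(Z)$ by $c\eps$. Put
$$\psi(\La)=\tfrac{\pi^2}4\big((1-\al/\La)^2-\tfrac13\big)_+\le1.645,\qquad c_1=\max(0.823,\psi(\theta)).$$
Every seam is at angular distance at least $\pi\al/\La$ from a contributing leg. So \eqref{eq:sigma} gives $-0.823\eps\le2Z(\ph_j)\le\psi(\La)\eps$. Also $2|\lambda(Z)|\le\sqrt\kappa\,\|\sigma\|$. We may thus assume
$$c\le\max(0.823s,\psi(\La))\le c_1\quad(l=1),\qquad c\le\min(2c_1,2.12)\quad(l=2).$$
Now \eqref{eq:evol}, \eqref{eq:I} and $|J|\le E/2$ give
$$I-\frac{Y'}B\ge(s+hm-h')|F|^2+\frac p\La E-2|F|\Big(\frac g\La\Re(\hat R,Z)-\Im\lambda(\hat R)\Big),$$
where
$$p=g+\La(h-\tfrac32l)-\tfrac12\big|\La(hm-h')+gu-g'\big|.$$
The last bracket in the bound for $I-Y'/B$ is a real functional of $\hat R$ with squared norm at most $g^2\|\sigma\|^2/(4\La^2)+\kappa+cg\eps/\La$. So $BI\ge Y'$ provided that $p>0$ and
\begin{equation}\label{eq:key}
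(s+hm-h')\,p\ge\kappa\La+\frac{g^2\|\sigma\|^2}{4\La}+cg\eps.
\end{equation}
The quantity $m$ enters $-Y'/B$ through the term $hmA$, and $A\ge0$. So we may first replace $m$ by any smaller number, both in $p$ and in \eqref{eq:key}. The next lemma completes the proof.
\end{proof}

\begin{lemma}\label{lm:num}
In cases A, B and C, possibly after lowering $m$, we have $p>0$ and \eqref{eq:key}.
\end{lemma}

\begin{proof}
First suppose that $g$ and $h$ are constant, and put $b=g\rho/4$. The right side of \eqref{eq:key} is at most $\kappa\La+g(b/\La+c)\eps$, which is affine in $m$ for fixed $\La,s,c$. In $p$, replace the absolute value by $\max(\La hm+gu,-gu)$. Then $p$ is concave and nonincreasing in $m\ge0$, so the left side is concave where both factors are positive. It is therefore enough to check two ends:
\begin{itemize}
\item the \emph{bottom}, where $m$ has its least allowed value;
\item a \emph{top} $m=m^*$, with $\eps$ on the right replaced by an upper bound for both $\eps$ and $m^*-u$.
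\end{itemize}
Larger values of $m$ are lowered to $m^*$. For $k\le15$ the constants, rounded, are as follows.
\begin{center}\scriptsize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|ccccccccccccc}
$k$&3&4&5&6&7&8&9&10&11&12&13&14&15\\\hline
$b$&.925&.796&.775&.800&.844&.900&.961&1.027&1.096&1.167&1.240&1.314&1.389\\
$h$ (A)&2.453&2.862&3.126&3.307&3.437&3.536&3.612&3.673&3.722&3.763&3.797&3.826&3.852\\
$h$ (B,C)&3.895&4.415&4.751&4.983&5.152&5.279&5.378&5.458&5.523&5.577&5.622&5.661&5.695
\end{tabular}
\end{center}

\emph{Step 1: the bottom for $k\le15$.} Put
$$p_0=h+g-\tfrac32l-\max\big\{\al(\tfrac g2-h+\tfrac32l),\ \tfrac12(\sqrt h-\sqrt g)_+^2\big\}.$$
Then $p\ge\La p_0$ when $\eps=0$. Also $p\ge p_0$ when $m=0$ and $\La\ge1$, and $p\ge(1-\al)p_0$ when $m=\al\ge|u|$ in case B. The function $D_1$ is convex for $\La\ge2\al$.

\emph{Case A.} On the segment $m=0$, $1\le\La\le\theta$, the function $\underline s$ is concave. It suffices to check the endpoints:
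$$p_0\sin(x-D_1(1))\ge1,\qquad p_0\sin x\ge\theta+\tfrac23(b+c_1).$$
Both hold for $3\le k\le15$, with ratio of the two sides above $1.03$.

For $\eps=0$ and $k\ge4$ we need $s+hu\ge1/p_0$. At $hu=5/4$ we have $D_1(\La)-D_1(1)<1.2$. By convexity $D_1(\La)-D_1(1)\le hu$ up to that point, so the claim follows from the one at $\La=1$. Beyond it use $s\ge-1$ and $p_0>4$.

For $k=3$ we have $|dD_1/d\La|\le2.62$, and hence
\begin{equation}\label{eq:k3}
s\ge\max(0.397-2.62u,-1)\qquad(u\ge0).
\end{equation}
The claim for $\eps=0$ becomes
$$\max(0.397-0.167u,\ 2.453u-1)\,(2.953-3.18u+1.226u^2)\ge1-u,$$
which holds on $[0,\frac23]$.

\emph{Case B.} On the segment $m=\al\ge|u|$, bound $\underline s$ below by the concave function $\min(y,\sin y)$ of $y=x-D_1$. The endpoint inequalities are
$$(x-D_1(1-\al)+h\al)p_0\ge1,\qquad(\sin x+h\al)(1-\al)p_0\ge\theta+\tfrac43\big(\tfrac b{1-\al}+c_1\big).$$
Both hold with ratio above $1.1$. For $\eps=0$ and $u\ge\al$, the function $x-D_1+hu$ increases in $u$ as long as $hu\le5/4$. Beyond that use $p_0>4$ again.

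\emph{Case C.} Let $k\ge4$. For every such $k$, including $k\ge16$, we have $\Delta/5+D_2(0.61)<1.56$. Hence
\begin{equation}\label{eq:zones}
s\ge0\ \ (\La\ge0.61),\qquad s\ge-1.25\ \ (\La\ge0.5),\qquad s\ge-2\ \ \text{always}.
\end{equation}
The segment $m=0$ is covered by
$$2\sin\tfrac\pi N\cos\big(\tfrac\Delta5+D_2(1)\big)p_0\ge\kappa\theta+\tfrac23(b/\theta+2.12),$$
which holds with ratio above $1.05$. This also covers $\eps=0$, $\La\ge0.61$, since the derivative of $2\sin\frac\pi N\cos(\frac\Delta5+D_2)$ in $\La$ is at most $\pi^2/4<h$. For $\eps=0$ and $2\al\le\La\le0.61$, \eqref{eq:zones} gives $s+hu\ge0.37>\kappa/p_0$.

For $k=3$ we have $\Delta/5+D_2\le\min(1.04,\pi\al/\La-0.29)$. By Lemma~\ref{lm:est}, at most one $\sin\xi_j$ is negative, and it is at least $-0.092$. So we may take $c=0.823s+0.13$. On $m=0$ we have $s\ge1.04$ and $p\ge2.85$, while the right side is at most $2.37+0.55s$. On $\eps=0$ we have $s\ge0.87$ and $p_0>2.7$. Both suffice.

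\emph{Step 2: the top for $k\le15$.} For $l=1$ take $m^*=1$, and note that $\eps\le T\La/\theta$. With $T_1=\max(1,T/\theta)$, which equals $1$ for $k\ge5$, we need
\begin{equation}\label{eq:top}
\tfrac12(s+h)\big(g(1+\La)+\La(h-3l)\big)\ge\kappa\La+T_1g(b+c\La).
\end{equation}
This is affine in $\La$. If $s<-\frac14$, then $\La\le1$ and $c\le\psi(1)$. So it suffices to check $(\La,s,c)=(0,-1,0)$, $(1,-1,\psi(1))$ and $(\theta,-\frac14,c_1)$. These hold with ratio above $1.02$, except in case A for $k=3$.

In that case take $m^*=\frac45$. Then $hm^*>1.962$ and $p\ge1+0.9717\La$, and we use $\eps=\max(1.654(\La-\frac13),\La-\frac15)$.

For $\La\le\frac23$ we have $\psi=0$ and $\|\sigma\|^2/\La\le2.722\eps$ throughout the range of $\eps$. The right side is at most $4.42\La-0.77+0.91s_+$, and the claim follows from \eqref{eq:k3}.

For $\La\ge\frac23$ we have $1.85\eps/\La\le1.02(1+\La)$, so we need $sp-2c\eps\ge-0.79$. If $c=0.823s$, the left side is at least $-0.43$. This covers $\La\ge1$, where $\psi\le0.823\underline s$. If $c=\psi$ and $\La\le1$, use
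$$sp\ge-0.79,\ -0.32,\ 0\qquad\text{and}\qquad2\psi\eps\le0,\ 0.16,\ 0.61$$
on $[\frac23,0.78]$, $[0.78,0.85]$ and $[0.85,1]$ respectively.

For $l=2$ and $k\ge6$ take $m^*=1$ and $c=2.12$. By \eqref{eq:zones} it suffices to check \eqref{eq:top} at $(\La,s)=(0,-2)$, $(0.5,-2)$, $(0.61,-1.25)$ and $(\theta,0)$. All hold. The closest is $8.19\ge8.12$, at the second point for $k=6$.

For $l=2$ and $k\le5$ we always have $m\le0.77$ and $s\ge0$. Take $m^*=0.77$ and $\eps=\La-0.23$, so that $\eps/\La\le0.83$. We need
$$(s+0.77h)\big(\tfrac g2(1+\La)+\La(0.615h-3)\big)\ge\kappa\La+g\big(0.83b+c(\La-0.23)\big).$$
This holds at $\La=2\al$ and at $\La=\theta$, with $s=0$ and $c=2c_1$ for $k=4,5$, and with $s\in\{0,2\}$ and $c=0.823s+0.13$ for $k=3$.

\emph{Step 3: $k\ge16$ and $\nu<1/10$.} For $k\ge16$ we have $T\le1.0131$, $h\ge4.131-5.03\al$ in case A, and $h\ge5.5$ in cases B and C. Since $\nu<1/10$, also $\al\le M<1/5$ and $gM\le2$. Put $y=\delta+\eps=m+\al\in[M,0.203]$. The definition of $p$ gives
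$$p\ge g\big(1-\tfrac12|u+\nu'/\nu|\big)+1.8\La\ge g(2\La+1)/4.$$
If $\nu'=\nu/2$, then $p\ge\frac34g\La$, so $\kappa\La/p\le-h'$. Otherwise $\kappa\La/p\le\kappa\theta\nu\le\kappa\theta y/2$. By \eqref{eq:M}, $g\eps\le2T(1-5\delta)$. Using $\|\sigma\|^2\le\pi^2\eps^2/3$, we get
\begin{equation}\label{eq:weak}
\frac1p\Big(\frac{g^2\|\sigma\|^2}{4\La}+cg\eps\Big)\le\big(2.23(1-3.3\delta)+1.54c\big)\eps.
\end{equation}
Write $\bar D(y)=D_1(\theta-y)$. On $[0,0.203]$ this function is convex, with $\bar D\le3.52y/\theta^2$ and $2.78+2y\le d\bar D/dy\le3.95$. Also $\bar D(2\al)\le\Delta$.

For $l=1$, Lemma~\ref{lm:est} gives $\sin\xi_j\ge-3.52\delta-0.11$. So we may take $c=\max(0.823s,0.19+5.8\delta)$. The required inequality is then monotone in $s$, and we may assume $s=\underline s\le0.26$ and $c\le0.22+5.8\delta$. Now \eqref{eq:weak} is at most $(2.78+2\delta)\eps\le\bar D(y)-\bar D(\delta)$. As $s\ge\sin x-\bar D(\delta)$, it remains to show that
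\begin{equation}\label{eq:last}
\sin x+h(y-\al)\ge\bar D(y)+\theta y/2.
\end{equation}
In case A the left side is at least $hy$, and $h\ge3.52/\theta^2+\theta/2$. In case B the difference of the two sides increases with $y\ge2\al$. At $y=2\al$ it is at least
$$\al\big(0.6\pi/\theta-16.5\al^2-0.363-\theta\big)>0.$$

For $l=2$, Lemma~\ref{lm:est} gives $|\xi_j|\le0.37+3.8\delta$, so we may take $c=1.22+12.6\delta$. Then \eqref{eq:weak} is at most $4.11y$, and $\kappa\theta y/2\le0.73y$. On the other hand $s\ge5.86\al-0.56\delta$, so $s+hm\ge4.94y$.

\emph{Step 4: $k\ge16$ and $\nu=1/10$.} Now $g=10$ and $h$ are constant, $b\le1.373$, and $m\ge\frac15-\al$. On the segment $m=\frac15-\al$ we have $p\ge g$. So $g(b/\La+c)\eps/p$ is at most $(2.78+2\delta)\eps$ for $l=1$, with $s$ and $c$ as in Step 3, and at most $3.85\eps$ for $l=2$. Thus Step 3 applies with $y=\frac15$.

On $\eps=0$ we have $\La/p\le0.082$. In case A the function $\sin x-D_1+hu$ is concave for $\La\ge2\al$. It is at least $0.1$ at $u=\frac15-\al$ by \eqref{eq:last}. At $hu=1.082$ it is at least $0.082$, because there $D_1-\sin x\le\pi\log(1/\La)-0.95\al<1$. Beyond that point use $s\ge-1$. In case B the same function increases until $hu=5/4$. Case C follows from \eqref{eq:zones}.

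Finally, \eqref{eq:top} holds at the seven points listed in Step 2. At $(1,-1,\psi(1))$ it follows from $10.4(3.13-5.03\al)\ge31.18-47.8\al$. At the other six it follows from $b\le1.373$ and $c_1\le1.645$, with $h\ge3.81$ for $l=1$ and $h\ge5.5$ for $l=2$.
\end{proof}

\section{Remarks and Conjectures}

\subsection*{1.} Our constants are not sharp. Heuristic calculations for stars whose legs have very different lengths suggest that every exterior angle in Proposition~\ref{pr:star} exceeds $\pi/k$. A proof of this bound might replace Lemma~\ref{lm:num} by a conceptual argument.

\subsection*{2.} We have assumed, as in \cite{Sh2}, that the roots of $Q$ are simple. Multiple roots are not treated here. They would require another local analysis in Lemma~\ref{lm:local} and another argument for strictness in Theorem~\ref{th:convex}.

\subsection*{3.} If $\deg Q=k+r$, the Van Vleck polynomials have degree $r$, and the relevant metric is $|V/Q|^{1/k}|dz|$. Theorem~\ref{th:main} suggests the following question, related to Problem 2 of \cite{BS}.

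\begin{problem}
Is the set of limits of monic Van Vleck polynomials contractible and polynomially convex in $\bC^r$ for all $k$ and $r$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ah} L.~V.~Ahlfors, \emph{Conformal Invariants}, McGraw-Hill, 1973.

\bibitem{BR} T.~Bergkvist, H.~Rullg{\aa}rd, \emph{On polynomial eigenfunctions for a class of differential operators}, Math. Res. Lett. 9 (2002), 153--171.

\bibitem{BS} J.~Borcea, B.~Shapiro, \emph{Root asymptotics of spectral polynomials for the Lam\'e operator}, Comm. Math. Phys. 282 (2008); arXiv:math/0701883.

\bibitem{HS} T.~Holst, B.~Shapiro, \emph{On higher Heine--Stieltjes polynomials}, Israel J. Math. 183 (2011); arXiv:0904.0218.

\bibitem{MR} A.~Mart\'inez-Finkelshtein, E.~A.~Rakhmanov, \emph{On asymptotic behavior of Heine--Stieltjes and Van Vleck polynomials}, Contemp. Math. 507 (2010); arXiv:0903.2614.

\bibitem{Sh1} B.~Shapiro, \emph{Algebro-geometric aspects of Heine--Stieltjes theory}, J. London Math. Soc. 83 (2011); arXiv:0812.4193.

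\bibitem{Sh2} B.~Shapiro, \emph{Van Vleck spectra of high-order Heun operators: finite-band universality and exterior asymptotics}, arXiv:2607.02700.

\bibitem{STT} B.~Shapiro, K.~Takemura, M.~Tater, \emph{On spectral polynomials of the Heun equation.~II}, Comm. Math. Phys. 311 (2012); arXiv:0904.0650.

\bibitem{ST} B.~Shapiro, M.~Tater, \emph{On spectral polynomials of the Heun equation.~I}, J. Approx. Theory 162 (2010); arXiv:0812.2321.

\bibitem{Th} W.~P.~Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. 1 (1998), 511--549.

\end{thebibliography}

\end{document}
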